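\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand*{\thethmletter}{\Alph{thmletter}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{Superstable sets and weight in the theory of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Perin and Sklinos that a set definable over a non-abelian free group $F_n$ is superstable if and only if it acquires no new points in $F_\omega$. These are also exactly the definable sets all of whose types have finite weight, and they are built from centralisers and from solution sets of certain quadratic equations. The main tool is a criterion, in terms of the asymptotic cone, for an isomorphism between subgroups of a nonstandard free group to be elementary.
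\end{abstract}

\section{Introduction}

By the solution of Tarski's problem (\cite{KM1}, \cite{Se6}), the inclusions $F_2\le F_3\le\dots\le F_\omega$ of free groups are elementary. Sela proved that their common theory $T_{fg}$ is stable (\cite{Se8}). It is not superstable (\cite{Po}), and its generic type even has infinite weight (\cite{Pi2}, \cite{Sk1}). Br\"uck reproved this using hyperbolic towers and extended it to all non-algebraic $1$-types over $\emptyset$ that are realised in a free group (\cite{Br}).

So ordinal ranks and the dimension theory based on finite weight are not available on the free group as a whole. It is natural to ask on which definable sets they are available. Perin and Sklinos found an obstruction:

\begin{fact}[\cite{PS1}]
If a formula $\phi$ over $F_n$ is superstable, then $\phi(F_n)=\phi(F_\omega)$.
\end{fact}

They conjectured that the converse holds. We prove this and describe the sets in question.

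Let $\Sigma$ be a compact surface with boundary, and consider the morphisms from its fundamental groupoid to a model of $T_{fg}$ that take prescribed values on the boundary. They form the solution set of a quadratic equation. We call this set a \emph{tight variety} if none of its points kills a two-sided simple closed curve, other than those bounding a disc or a M\"obius band. An example is the set defined by $[x,y]=[e_1,e_2]$. We call a class of definable sets \emph{closed} if it contains the singletons and is closed under finite unions, under definable subsets, and under unions of definable families of members indexed by a member.

\begin{thmletter}\label{A}
Let $n\ge2$ and let $\phi(\bar x)$ be a formula over $F_n$. The following are equivalent:
\begin{enumerate}
\item $\phi$ is superstable;
\item every complete type containing $\phi$ has finite weight;
\item $\phi(F_n)=\phi(F_\omega)$;
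\item $\phi(F_n)=\phi(F_{n+1})$;
\item in an $\aleph_1$-saturated model, $\phi$ defines a member of the smallest closed class that contains the tight varieties and the centralisers of non-trivial elements.
\end{enumerate}
\end{thmletter}

The difficulty is that $\phi$ is arbitrary. To use (4), one has to deform a solution of $\phi$ so that it involves a new letter, without changing the truth of formulas with alternating quantifiers. Our second result provides such deformations. Let $N$ be a nonstandard extension of a non-abelian free group of finite rank and let $\lambda$ be an infinite integer. The group $N^{\le}$ of words of length $O(\lambda)$ acts on a real tree, the asymptotic cone, and the stabiliser of the base point $o$ is the group $N^<$ of words of length $o(\lambda)$. We call a subgroup $K$ \emph{convex} if $N^<\le K\le N^\le$ and the orbit $Ko$ is a subtree.

\begin{thmletter}\label{B}
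Every isomorphism between convex subgroups of $N$ that fixes $N^<$ pointwise is a partial elementary map.
\end{thmletter}

From this we deduce that a long solution of a formula satisfying (4) is obtained from much shorter elements by means of centralisers and tight varieties. This step cannot simply be iterated, since the lengths may decrease forever. A Baire category argument on ratios of lengths rules this out.

The deepest results that we quote are quantifier elimination, in the form given by Kharlampovich and Myasnikov (\cite{KM2}), stability, and the absence of the finite cover property (\cite{Sk2}). Several ideas are adapted from Sela's work. Lemma \ref{exist} is a variant of his test sequences and Lemma \ref{formal} is a form of his graded formal solutions (\cite{Se2}); we prove both in the form needed here. Covering a solution by translates of its parameters, as in Lemma \ref{sep}, goes back to \cite{Se3}. Condition (3) is related to his notion of minimal rank (\cite{Se8}). The counting arguments in Lemma \ref{overlap} and Theorem \ref{flat} are close to results of Gaboriau (\cite{Ga}) and Reynolds (\cite{Re}).

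The article is organised as follows. Sections \ref{S2} and \ref{S3} contain the geometric and the model-theoretic background. In Section \ref{S4} we prove Theorem \ref{B}. We use it in Section \ref{S5} to describe long solutions, and in Section \ref{S6} to prove superstability. Section \ref{S7} treats weight and completes the proof of Theorem \ref{A}.

\section{Real trees and surfaces}\label{S2}

In this section, we fix notation and collect the tools from geometric group theory.

\subsection{Nonstandard free groups}

Throughout, $F$ is a non-abelian free group with a fixed finite basis, and formulas may contain constants from $F$. We work in a $(2^{\aleph_0})^+$-saturated nonstandard universe and put $N={}^*F$. The elements of $N$ are reduced words of hyperfinite length, and $N$ acts freely on its nonstandard Cayley tree. The terms finite, formula and finitely generated keep their standard meaning.

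We write $|g|$ for the word length; the length of a tuple is the sum of the lengths of its entries. Both $\mu=o(\lambda)$ and $\mu\ll\lambda$ mean that $\mu/\lambda$ is infinitesimal, and $\mu=O(\lambda)$ means that it is bounded by a standard number. In an estimate $O(|p|)$, the basis of $F$ is counted as part of $p$.

Finitely generated subgroups of $N$ are limit groups. They are finitely presented, and there is no infinite sequence of proper epimorphisms between them (\cite{Se1}). As $N$ is linear, each system of equations over $N$ in finitely many unknowns is equivalent to a finite one. The centraliser $C(c)$ of $c\ne1$ consists of the nonstandard powers of the primitive root of $c$. Two elements of $C(c)$ are \emph{congruent} if their quotient is divisible by every standard positive integer.

Fix an infinite integer $\lambda$, the \emph{scale}, and let $N^<\le N^\le$ be as in the introduction. Elements of $N^<$ are called \emph{short}. The set $Y=N^\le/N^<$ with the metric $\st(|g^{-1}h|/\lambda)$ is a real tree with base point $o$. Arcs are always non-degenerate. If the images in $Y$ of two geodesics of the Cayley tree share an arc, then the geodesics themselves share a segment with that image.

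The fixed set of an elliptic element $c\neq 1$ is a line $\ell_c$, the image of its axis. If two such lines share an arc, then the elements commute and the lines coincide. The stabiliser of $\ell_c$ is $C^\le(c)=C(c)\cap N^\le$, and it acts transitively by translations. For short $c$, the kernel of this action is $C^<(c)=C(c)\cap N^<$. An arc is \emph{periodic} if it lies in some $\ell_c$. Other arcs, and all tripods, have trivial stabiliser.

\subsection{Actions on real trees}

Let $I$ be a finite disjoint union of arcs and $\Phi$ a finite set of isometries between subarcs of $I$. Orbits of points refer to the restrictions of these isometries to the interiors of their domains.

\begin{fact}[{Imanishi; \cite[Theorem 3.1]{GLP}}]\label{iman}
Outside a finite set, $I$ is a finite disjoint union of invariant open sets, called components. Each is a finite union of intervals. Either these intervals are permuted isometrically and transitively and all orbits are finite, or the component is \emph{minimal}, meaning that every orbit is dense in it.
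\end{fact}

Every one-sided germ in the closure of a minimal component can be carried by $\Phi$ into any given interval of that component. Indeed, a finite orbit of germs would give finite orbits nearby, and an infinite one leaves the exceptional finite set.

A \emph{transverse covering} of a tree is a family of subtrees, any two of which share at most a point, such that each arc is covered by finitely many of them. A \emph{surface tree} is a subtree of $Y$ on which some subgroup $Q\cong\pi_1(\Sigma)$ of $N^\le$ acts as on the tree dual to an arational measured lamination of a compact surface $\Sigma$. Its points with non-trivial stabiliser in $Q$ are the \emph{boundary points}; they correspond to the maximal boundary subgroups.

Surface trees are indecomposable (\cite[Section 1]{Gu}): given arcs $J$ and $J'$, one can cover $J'$ by a finite chain of $Q$-translates of $J$ in which consecutive terms share an arc. Hence, for any arc $J$ of the tree,
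\begin{equation}\label{gen}
Q\text{ is generated by the elements }q\text{ for which }qJ\cap J\text{ is an arc.}
\end{equation}
In particular, a surface tree contains no periodic arc. In our setting, Rips theory takes the following form.

\begin{fact}[{\cite[Theorem 5.1]{Gu}}]\label{rips}
Let $G\le N^\le$ be finitely generated and not elliptic. Suppose that $G$ does not split over the trivial group relative to some finite family of elliptic subgroups. Then its minimal subtree has a $G$-invariant transverse covering by surface trees and by unions of periodic arcs.
\end{fact}

\begin{lem}\label{overlap}
Two surface trees that share an arc coincide. The stabiliser in $N^\le$ of a surface tree with group $Q$ is a surface group acting in the same manner, and $Q$ has finite index in it.
\end{lem}

\begin{proof}
Let the trees of $Q_1$ and $Q_2$ share an arc $W$. We first show that $Q_1$ and $Q_2$ do not generate their free product. By indecomposability, there are finite sets $S_i\subset Q_i\setminus\{1\}$ such that each point of $W$, with finitely many exceptions, has a neighbourhood in $W$ that is carried into $W$ by at least two elements of $S_i$. So for $x$ outside a countable set, at least $2^k$ alternating words of length $k$ in $S_1$ and $S_2$ keep a neighbourhood of $x$ inside $W$. Each acts there as $t\mapsto\pm t+\tau$, where $\tau$ is a sum of $k$ terms from a fixed finite set. There are only polynomially many such maps. So two of the words agree on an arc, and since this arc is not periodic, they are equal in $N$.

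Now let $G\le N^\le$ be finitely generated and contain $Q_1$ and $Q_2$. Take its Grushko decomposition relative to their boundary subgroups. Each $Q_i$ lies in a conjugate of a factor, and by the above both lie in the same one, say $G_0$. By Fact \ref{rips} and indecomposability, both trees lie in a single surface tree of $G_0$, whose group $Q'$ contains $Q_1$ and $Q_2$. The boundary subgroups of $Q_i$ are elliptic, hence peripheral in $Q'$. So $Q_i$ has finite index in $Q'$, and the three trees coincide.

If $G$ preserves the tree of $Q_1$, we apply this to $Q_2=gQ_1g^{-1}$ for $g\in G$ and obtain $G=G_0=Q'$. The index $[G:Q_1]$ is at most $|\chi(Q_1)|$, so the full stabiliser is finitely generated and of this form.
\end{proof}

\subsection{Flats and shortening}

Surfaces are compact and connected. We choose a base point on each boundary component of $\Sigma$, or a single base point if $\Sigma$ is closed. A \emph{$\Sigma$-solution} is a morphism from the resulting fundamental groupoid to $N$. We identify it with a finite tuple. Its \emph{boundary} is the tuple of its values on the boundary loops. It is \emph{non-degenerate} if these values are non-trivial and the image of $\pi_1(\Sigma)$ is non-abelian. The group $\Mod(\Sigma)$ of mapping classes fixing the boundary and the base points acts on $\Sigma$-solutions, and so does ${}^*\Mod(\Sigma)$.

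A surface is \emph{non-exceptional} if it is a once punctured torus or $\chi(\Sigma)\le-2$. These are the hyperbolic surfaces that carry arational laminations.

\begin{fact}[{\cite[Lemma 5.13]{Se1}; see \cite[Section 4]{CG}}]\label{discr}
Let $\Sigma$ be non-exceptional and let $\beta$ be a non-degenerate $\Sigma$-solution. For each finite subset of $\pi_1(\Sigma)\setminus\{1\}$, some point of the $\Mod(\Sigma)$-orbit of $\beta$ kills none of its elements.
\end{fact}

If $\partial\Sigma\neq\emptyset$, let $k(\Sigma)$ be the pair $(\operatorname{rk}\pi_1(\Sigma),-\#\{\text{boundary components}\})$. These pairs are well ordered lexicographically. The value of $k$ drops when we cut along essential curves that are not all boundary parallel.

\begin{fact}[{\cite[Lemmas 3.10 and 3.12]{Pe}}]\label{perin}
Let $f\colon\pi_1(\Sigma)\to\pi_1(\Sigma')$ be a morphism between groups of surfaces with boundary that sends boundary elements to boundary elements. Suppose that $f$ kills no essential simple closed curve and that its image is not contained in a boundary subgroup. Then $k(\Sigma)\ge k(\Sigma')$, with equality only if $f$ is an isomorphism of surface groups, that is, induced by a homeomorphism.
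\end{fact}

\begin{defi}
A \emph{flat over} a tuple $y$ is one of the following:
\begin{itemize}
\item[(F)] an arbitrary element;
\item[(P)] an element commuting with a given word $c(y)\ne1$;
\item[(S)] a $\Sigma$-solution with the same boundary as a given non-degenerate $\Sigma$-solution $\beta(y)$ made of words in $y$, where $\Sigma$ is non-exceptional.
\end{itemize}
The flat is \emph{modular} if it is of kind (F), or a nonstandard power of $c(y)$, or in the ${}^*\Mod(\Sigma)$-orbit of $\beta(y)$. Another tuple $y'$ is \emph{non-degenerate} if $c(y')\ne1$, respectively if $\beta(y')$ is a non-degenerate $\Sigma$-solution.
\end{defi}

\begin{fact}[{Shortening argument, \cite[Sections 5, 9 and 10]{Se1}}]\label{short}
Let $p,x$ be tuples in $N$, where $p$ contains the basis of $F$, and let $U(p,x)=1$ be a finite presentation of $L=\langle p,x\rangle$. There are a solution $y$ of $U(p,y)=1$, modular flats $\xi=(\xi_1,\dots,\xi_k)$ over $(p,y)$ and words $w$ with $x=w(p,y,\xi)$ such that:
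\begin{enumerate}
\item either $|y|=O(|p|)$, or $\langle p,y\rangle$ is a proper quotient of $L$;
\item $U(p',w(p',y',\xi'))=1$ whenever $(p',y')$ is a non-degenerate solution of $U$ and $\xi'$ consists of flats of the same kinds over it.
\end{enumerate}
\end{fact}

This is one step in the construction of a graded Makanin--Razborov diagram. If $L$ has an infinite cyclic free factor relative to $p$, one kills it, and its old value is a flat (F). Otherwise one takes a factor of the relative Grushko decomposition, not containing $p$ if possible, and chooses $y$ shortest in the orbit of its nonstandard modular group. Up to finitely many choices, a modular automorphism is a product of a mapping class for each non-exceptional surface of the JSJ decomposition, an automorphism for each abelian vertex, and a multi-twist. The mapping classes give flats (S), and the others give products of flats (P).

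\begin{lem}\label{witness}
If an existential formula with parameters $p$ holds in $N$, it has a witness of length $O(|p|)$.
\end{lem}

\begin{proof}
Let $x$ be a witness. We use induction on $\langle p,x\rangle$ with respect to proper quotients. Write $x=w(p,y,\xi)$ as in Fact \ref{short}. Each $\xi_i$ lies in the ${}^*\Gamma$-orbit of a tuple of words in $(p,y)$, where $\Gamma$ is $F$, $\mathbb Z$ or $\Mod(\Sigma)$, acting by word maps. The Zariski closure of the $\Gamma$-orbit is internal and invariant under the finitely many generators of $\Gamma$. So it contains the ${}^*\Gamma$-orbit. We can therefore replace the $\xi_i$, one after another, by words in $(p,y)$ without violating the inequations of the formula. It remains to find a solution of length $O(|p|)$ of $U(p,\cdot)=1$ and of finitely many inequations satisfied by $y$. Either $y$ is one, or the induction hypothesis applies.
\end{proof}

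\section{Model-theoretic basics}\label{S3}

In this section, we state the results on $T_{fg}$ that we use. For stability theory we refer to \cite{Pi1}. A formula is \emph{Diophantine} if it is positive existential. The following refines the reduction to Boolean combinations of $\forall\exists$-formulas.

\begin{fact}[{\cite[Section 2]{KM2}}]\label{qe}
Every formula is equivalent in $F$ to a Boolean combination of formulas $\exists x\,(U(p,x)=1\wedge\neg D(p,x))$, where $U$ is a finite system of equations and $D$ is Diophantine.
\end{fact}

\begin{fact}[\cite{Se8}, \cite{Sk2}]\label{nfcp}
The theory $T_{fg}$ is stable and does not have the finite cover property.
\end{fact}

By transfer, if a definable subset of $N^k$ is covered by a hyperfinite family of instances of one formula, then it is covered by finitely many of them. In particular, hyperfinite definable sets are finite.

A definable set is \emph{superstable} if it contains no infinite descending chain of definable sets, each forking over the parameters of its predecessor. Equivalently, every complete type containing it has ordinal Lascar rank. By the Lascar inequalities, the superstable sets form a closed class. Any closed class is also closed under finite products and definable images.

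\begin{lem}\label{descend}
Suppose that $a$ is independent from $b$ over $A$ and that $\sigma(a,b)$ holds. Then $a$ satisfies a formula over $A$ that is covered by finitely many instances of $\sigma(x,y)$.
\end{lem}

\begin{proof}
The $\sigma$-definition of the strong type of $b$ over $A$ is a positive Boolean combination of instances $\sigma(x,b_i)$. It is defined over $\operatorname{acl}^{eq}(A)$ and holds of $a$. Take the union of its conjugates over $A$.
\end{proof}

Put $N_+={}^*(F*\langle e\rangle)$. This is an elementary extension of $N$, and we let $\rho\colon N_+\to N$ be the retraction that kills $e$. A set definable in $N$ is \emph{small} if its defining formula has no further solutions in $N_+$.

Let $\partial\Sigma\ne\emptyset$. As in the introduction, $(\Sigma,b)$ is \emph{tight} if no $\Sigma$-solution with boundary $b$ kills a two-sided simple closed curve bounding neither a disc nor a M\"obius band. There are finitely many such curves up to $\Mod(\Sigma)$, so failure of tightness is a Diophantine condition on $b$.

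\begin{lem}\label{tightsmall}
Tight varieties and centralisers of non-trivial elements are small.
\end{lem}

\begin{proof}
This is clear for centralisers. For tight varieties, it suffices by transfer to consider a solution in $F*\langle e\rangle$ with boundary in $F$. Represent it by a map from $\Sigma$ to a rose. The preimage of a generic point of the petal $e$ consists of two-sided closed curves that are killed. They bound discs or M\"obius bands, so they can be removed by a homotopy.
\end{proof}

\section{Convex subgroups}\label{S4}

In this section, we prove Theorem \ref{B} and apply it to the types of flats. Everything here holds for $N_+$ as well as for $N$.

\subsection{Transverse systems}

A convex group $K$ contains every element of $N^\le$ that moves some point of $Ko$ into $Ko$. So distinct translates of $Ko$ are disjoint.

Suppose that $Ko$ has a $K$-invariant transverse covering. The incidence graph of points and members is then a simplicial tree (compare \cite[Section 1.3]{Gu}). It exhibits $K$ as the fundamental group of a graph of groups, which we call the \emph{star}. The star has a central vertex with group $N^<$ and a vertex for each orbit of members $Z$, carrying the stabiliser $\Theta$ of $Z$. This vertex is joined to the centre by one edge for each $\Theta$-orbit of points of $Z$, and the edge group is the stabiliser of the point in $\Theta$.

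Let $\cL$ be an arational measured lamination on $\Sigma$ that avoids the base points. For a path $\gamma$ between base points, let $i(\cL,\gamma)$ be the measure of its geodesic representative. A $\Sigma$-solution $\xi$ \emph{realises} $\cL$ if $\st(|\xi(\gamma)|/\lambda)=i(\cL,\gamma)$ for all $\gamma$. Then $Q=\xi(\pi_1(\Sigma))$ has a surface tree through $o$.

We say that $\xi$ \emph{extends} if its restriction to $\pi_1(\Sigma)$ extends to $\pi_1(\Sigma')$ for some covering $\Sigma\to\Sigma'$ of degree at least $2$ with $\Sigma'$ non-exceptional. Such an extension is injective, and it takes values in $N^\le$ because $|g|\le|g^n|$. By Lemma \ref{overlap}, a solution realising $\cL$ does not extend if and only if $Q$ is the full stabiliser of its tree.

\begin{defi}
A \emph{transverse system} at scale $\lambda$ consists of finitely many $\Sigma_i$-solutions $\xi_i$, short elements $c_j\neq1$ called \emph{pegs}, and elements $t_j\in C^\le(c_j)$, such that:
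\begin{enumerate}
\item each $\xi_i$ realises an arational lamination and does not extend, and the resulting trees $Y_i$ lie in distinct $N^\le$-orbits;
\item the centralisers $C(c_j)$ are pairwise equal or non-conjugate, and the $t_j$ in any one of them have $\mathbb Q$-linearly independent translation lengths in $Y$.
\end{enumerate}
Its \emph{hull} is the group generated by $N^<$ and all $g\in N^\le$ for which $go$ lies in some $Y_i$ or $\ell_{c_j}$.
\end{defi}

The hull $K$ is convex. By Lemma \ref{overlap}, the translates of the $Y_i$ and the $\ell_{c_j}$ form a transverse covering of $Ko$. Its star gives the following presentation.

\begin{itemize}
\item[$(\star)$] $K$ is obtained from $N^<$ by adjoining each $\xi_i$, subject only to being a $\Sigma_i$-solution with its given boundary; by amalgamating each of the distinct groups $C^\le(c_j)$ along $C^<(c_j)$; and by adjoining free generators, one for each orbit of points of $Y_i$ that does not come from a base point.
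\end{itemize}
Each surface contributes $2^{\aleph_0}$ free generators.

\begin{lem}\label{exist}
Let $\cL$ be an arational measured lamination on $\Sigma$ and let $\beta$ be a short non-degenerate $\Sigma$-solution. Then the ${}^*\Mod(\Sigma)$-orbit of $\beta$ contains a solution that realises $\cL$ and does not extend.
\end{lem}

\begin{proof}
By Fact \ref{discr} and saturation, we may assume that $\beta$ is injective on $\pi_1(\Sigma)$. Let $\alpha$ be an essential two-sided simple closed curve, neither peripheral nor the boundary of a M\"obius band. Unless $\Sigma$ is a punctured torus, we require that $\alpha$ separates and that one side has Euler characteristic $-1$. These curves form a non-empty set invariant under homeomorphisms. So weighted curves $\theta\alpha$ of this kind approximate $\cL$. This is classical if $\Sigma$ is orientable; in general, the mapping class group acts minimally on the projective laminations without closed one-sided leaves (\cite{EGPS}).

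Let $\psi$ be obtained from $\beta$ by twisting $\nu$ times along $\alpha$, where $\nu$ is chosen so that $\beta(\alpha)^\nu$ has translation length $\theta$ in $Y$. For a path $\gamma$, the element $\psi(\gamma)$ is a product of short elements and of $i(\alpha,\gamma)$ factors $\beta(\alpha)^{\pm\nu}$. Consecutive factors travel along distinct lines because $\beta$ is injective. Hence $\st(|\psi(\gamma)|/\lambda)=\theta\, i(\alpha,\gamma)$, and the minimal subtree of $Q=\psi(\pi_1(\Sigma))$ is the Bass--Serre tree of $\alpha$.

We claim that $\psi$ does not extend. This is clear for the punctured torus. Otherwise, let $Q'>Q$ be an extension. It acts on the same tree. Let $Q''\le Q'$ be the subgroup preserving the two $Q$-orbits of vertices. For a vertex $v$ with $\chi(Q_v)=-1$, we have $[Q'':Q]=[Q''_v:Q_v]=1$. So $[Q':Q]=2$ and $Q'$ inverts an edge. Then both sides of $\alpha$ have Euler characteristic $-1$, so $\Sigma'$ is a punctured torus. But the action of $Q'$ is dual to a system of curves on $\Sigma'$ (\cite[Theorem III.2.6]{MS}), and an inversion requires a one-sided curve. This proves the claim.

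Realising $\cL$ and not extending amount to countably many internal conditions, and any finitely many of them are met by some $\psi$. We conclude by saturation.
\end{proof}

\subsection{Separating the parameters}

\begin{lem}\label{sep}
Let $K$ be convex, and let $k\in K$ and $x\in N^\le$ be tuples satisfying a finite system $U(k,x)=1$. There are tuples $k'\in K$ and $z\in N^\le$, words $w$, and a finite system $V(z)=1$ with short coefficients that is satisfied by $z$, such that:
\begin{enumerate}
\item $x=w(k',z)$, and only $o(\lambda)$ letters cancel in these products;
\item the equations $U(k,w(k',z))=1$ are formal consequences of $V(z)=1$ and of finitely many relations that hold in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
After adding partial products to $x$, we may assume that each equation has the form $y_1y_2y_3=1$. Let $I$ be the disjoint union of copies of $[o,yo]$, one for each entry $y$ of $k$ and $x$ that is not short. Each equation traces a tripod in $Y$, and each leg identifies two subarcs of $I$. Apply Fact \ref{iman} to these isometries. Call a component \emph{covered} if it meets the copy belonging to an entry of $k$.

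Every germ in the closure of a covered component can be carried into such a copy. So its image in $Y$ lies in a translate of $Ko$. Since these translates are disjoint, each maximal covered arc lies in a single one.

Cut each word $y$ at vertices representing the finitely many points where its arc passes between covered and uncovered. A covered piece is an element of $K$, as its endpoints lie in the same translate of $Ko$. The entries of $k$ are not cut, and short entries count as covered. Let $k'$ consist of the covered pieces and $z$ of the uncovered ones. This gives (1).

For each equation, cut again at the centre of the tripod. This splits at most three pieces, each into two of the same kind, which we add to $k'$ or $z$. The pieces on the two sides of a leg now correspond and are of the same kind. Corresponding pieces $u,u'$ satisfy $u'=sus'$ with $s,s'$ short. The equation follows from these relations, the three splittings, and relations among short elements. The relations involving uncovered pieces form $V$, and the others hold in $K$.
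\end{proof}

\begin{cor}\label{dioph}
If $K$ is convex, every homomorphism $h\colon K\to N$ that fixes $N^<$ preserves Diophantine formulas.
\end{cor}

\begin{proof}
By Lemma \ref{witness}, a Diophantine formula with parameters $k\in K$ has a witness $x\in N^\le$. If $x=w(k',z)$ as above, then $w(h(k'),z)$ is a witness for $h(k)$.
\end{proof}

\begin{lem}\label{formal}
Let $\xi$ be a modular flat over $y$ and let $D$ be a Diophantine formula. There is a Diophantine formula $D'$ with the following properties, for all $y'$ and $m$:
\begin{enumerate}
\item if $y'$ is non-degenerate and $D(\xi',y',m)$ holds for all flats $\xi'$ of this kind over $y'$, then $D'(y',m)$ holds;
\item $D'(y,m)$ implies $D(\xi,y,m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every element is the value of a fixed non-separating curve under some solution for the closed orientable surface of genus two. So kind (F) reduces to kind (S).

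Let $(y',m)$ satisfy the hypothesis of (1) and choose $\lambda\gg|y'|+|m|$. There is a flat $\xi'$ over $y'$ that forms a transverse system at scale $\lambda$. In case (S), this is Lemma \ref{exist}. In case (P), where $\xi=c(y)^\nu$, we take $\xi'=c(y')^{\nu'}$ of length comparable to $\lambda$, with $\nu'\equiv\nu$ modulo every standard integer.

Let $K$ be the hull of $\xi'$. Apply Lemma \ref{sep} to a witness in $N^\le$ for $D(\xi',y',m)$. The equations of $D$ then follow from $V(z)=1$ and from finitely many of the defining relations in $(\star)$.

In case (P), the elements of $C^\le(c(y'))$ that occur, together with $\xi'$, generate a free abelian group modulo short elements. The class of $\xi'$ is $n$ times a basis element, for some $n\ge1$. Write $\xi'=c(y')^j\tau^n$ with $j$ standard and $j\equiv\nu\pmod n$. The elements that occur are then products of $\tau$, of other basis elements and of short elements. The only relations needed for the basis elements are commutation relations inside the centraliser.

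Finitely many short elements occur in this deduction. Replace them and $z$ by existentially quantified variables, subject to $V$ and to the relations among short elements that were used. These include their relations to $y'$, $m$ and the constants, and commutation with $c(y')$ where applicable. This gives a Diophantine formula $D_0$ that holds of $(y',m)$.

If $D_0(y,m_1)$ holds, the same deduction yields $D(\eta,y,m_1)$ for every $\Sigma$-solution $\eta$ with the boundary of $\beta(y)$, respectively for every $\eta\in c(y)^jC(c(y))^n$. Here the free generators and the other basis elements are sent to $1$. In particular, this applies to $\eta=\xi$.

The hypothesis of (1) is first order. By saturation, it implies a finite disjunction $D'$ of such formulas $D_0$.
\end{proof}

\begin{prop}\label{reduce}
Let $U$ be a finite system, let $D$ be Diophantine, and suppose that $U(p,x)=1\wedge\neg D(x,m)$ holds in $N$. There are a finite system $U'$, a Diophantine formula $D'$ and a tuple $y$ with $|y|=O(|p|)$ such that $U'(p,y)=1\wedge\neg D'(y,p,m)$ holds and, for all $p',m'$,
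\[
\forall x\,\big(U(p',x)=1\to D(x,m')\big)\quad\text{implies}\quad\forall y\,\big(U'(p',y)=1\to D'(y,p',m')\big).
\]
\end{prop}

\begin{proof}
We use induction on $\langle p,x\rangle$ with respect to proper quotients, and we may assume that $U$ presents this group. Write $x=w(p,y,\xi)$ as in Fact \ref{short}. Starting from $D(w(p,y,\xi),m)$, eliminate $\xi_k,\dots,\xi_1$ with Lemma \ref{formal}. Add to the resulting formula the disjunction of equations which says that $(p,y)$ is degenerate, and call the result $D'$.

With $U'=U$, the displayed implication follows from Fact \ref{short}(2) and Lemma \ref{formal}(1). By Lemma \ref{formal}(2), $D'(y,p,m)$ fails. Either $|y|=O(|p|)$, or we apply the induction hypothesis to $U$, $D'$ and $y$.
\end{proof}

Note that the bound on $|y|$ does not involve $m$.

\subsection{Types}

\begin{proof}[Proof of Theorem \ref{B}]
Let $h\colon K_1\to K_2$ be the isomorphism. By Fact \ref{qe} and symmetry, it suffices to derive a contradiction from the assumption that $\forall x\,(U(p,x)=1\to D(p,x))$ holds for a tuple $p\in K_1$ and fails for $h(p)$.

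By Proposition \ref{reduce}, we may change $U$ and $D$ so that there is a counterexample $x\in N^\le$ for $h(p)$. Apply Lemma \ref{sep} in $K_2$ and write $x=w(h(k),z)$ with $k\in K_1$ and $V(z)=1$. By part (2) of that lemma, applied through $h^{-1}$, we have
\[
\forall z'\,\big(V(z')=1\to D(p,w(k,z'))\big),
\]
whereas $D(h(p),w(h(k),z))$ fails.

The coefficients of $V$ are short and therefore fixed by $h$. Apply Proposition \ref{reduce} to $V$, with $m=h(p,k)$. We obtain a short tuple $y$ and a Diophantine formula $D'$ with short coefficients such that $D'(y,p,k)$ holds and $D'(y,h(p),h(k))$ fails. As $h(y)=y$, this contradicts Corollary \ref{dioph}.
\end{proof}

We next compare different scales. Let $(\xi,t)$ and $(\xi',t')$ be transverse systems at scales $\lambda\ge\lambda'$. We call them \emph{similar} if they have the same surfaces, boundaries and pegs, and each $t_j$ is congruent to $t'_j$.

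In this case, choose $\sigma_j\in C(c_j)$ of length $o(\lambda')$ and congruent to $t_j$. At scale $\lambda$, we can write $C^\le(c_j)=C^<(c_j)\oplus E$. Here $E$ is a divisible group, identified with $\mathbb R$ by translation length, that contains those $t_j\sigma_j^{-1}$ which lie in this centraliser. Choose $E'$ likewise at scale $\lambda'$. Take isomorphisms $E'\to E$ sending $t_j'\sigma_j^{-1}$ to $t_j\sigma_j^{-1}$, and a bijection between the free generators of the hulls $K'$ and $K$. By $(\star)$, these define homomorphisms
\begin{equation}\label{maps}
s\colon K'\to K,\qquad \pi\colon K\to N,\qquad\text{with}\quad s(\xi',t')=(\xi,t),\quad \pi\circ s=\mathrm{id}.
\end{equation}
The map $s$ fixes the elements of length $o(\lambda')$, and $\pi$ fixes those of length $o(\lambda)$.

Now fix $(\xi,t)$, with laminations $\cL_i$, and let $b$ list its boundaries and pegs. Given $\varepsilon>0$, choose $\kappa_i\in[1,1+\varepsilon]$ so that the trees dual to the $\kappa_i\cL_i$ have pairwise different sets of translation lengths. A \emph{copy at scale $\mu$} is a system $(\xi',t')$ with the same boundaries and pegs such that, at scale $\mu$:
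\begin{itemize}
\item $\xi_i'$ realises $\kappa_i\cL_i$ and does not extend;
\item $t_j'$ is congruent to $t_j$ and has the translation length that $t_j$ has at scale $\lambda$.
\end{itemize}
These are countably many internal conditions. Copies are transverse and similar to $(\xi,t)$. They exist for every $\mu\gg|b|$: Lemma \ref{witness} gives non-degenerate solutions of length $O(|b|)$, and Lemma \ref{exist} applies to them.

\begin{prop}\label{types}
Similar transverse systems at scales $\lambda\ge\lambda'$ have the same type over the elements of length $o(\lambda')$.
\end{prop}

\begin{proof}
If $\lambda=O(\lambda')$, the map $s$ in \eqref{maps} is an isomorphism and Theorem \ref{B} applies.

In general, let $\psi$ be a formula with parameters of length $o(\lambda')$. Enumerate the conditions that define a copy of $(\xi,t)$, and extend this list internally. By overspill, there is an infinite $n$ such that for each integer $\mu\in[\lambda',\lambda]$, some system satisfies the first $n$ conditions at scale $\mu$. All these systems are copies. By the first case, those at scales $\mu$ and $\mu+1$ agree on $\psi$. By internal induction on $\mu$, they all agree on $\psi$. Again by the first case, they agree with $(\xi,t)$ at $\mu=\lambda$ and with $(\xi',t')$ at $\mu=\lambda'$.
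\end{proof}

\section{Long elements of small sets}\label{S5}

In this section, we show that a long element of a small set is obtained from short elements by means of centralisers and tight varieties. We then show that its length can be reduced in a controlled way.

\begin{defi}
A \emph{presentation} of a tuple $a$ is an expression $a=w(b,\xi,t)$. Here each $\xi_i$ is a point of a tight variety for a surface $\Sigma_i$, each $t_j$ commutes with a peg $c_j\ne1$, and the \emph{base} $b$ is a tuple containing the boundaries and the pegs. The \emph{shape} $l$ of the presentation consists of $w$, the surfaces, and the positions of the boundaries and pegs in $b$. We write $X_l(b)$ for the set of tuples that have a presentation of shape $l$ with base $b$. The presentation is \emph{transverse} at scale $\lambda$ if $b$ is short and $(\xi,t)$ is a transverse system.
\end{defi}

There are countably many shapes, and for each of them the sets $X_l(b)$ form a definable family.

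\subsection{Existence of transverse presentations}

\begin{thm}\label{flat}
Let $X$ be a small set defined with short parameters and let $a=(a_1,\dots,a_n)\in X$ lie in $N^\le$. Then $a$ has a transverse presentation at scale $\lambda$ such that each of its surface trees has a translate sharing an arc with some $[o,a_io]$.
\end{thm}

\begin{proof}
We work in $N_+$. Let $I$ be the disjoint union of the non-degenerate segments $[o,a_io]$. For each point of $I$, choose a prefix of the corresponding word $a_i$ that represents it, taking $1$ and $a_i$ at the ends. Let $K$ be generated by these prefixes and $N_+^<$. Then $K$ is convex, and every arc of $Ko$ is a finite union of translates of subarcs of $I$.

An \emph{overlap} is an element of $N_+^\le$ together with a subarc of $I$ that it carries onto a subarc of $I$. A point of $I$ is \emph{periodic} if it has a periodic neighbourhood in $I$. By Theorem \ref{B} and smallness,
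\begin{equation}\label{nomove}
h(a)\in N\ \text{ for every isomorphism $h$ from $K$ to a convex group that fixes $N_+^<$.}
\end{equation}

\medskip\noindent\emph{Step 1. For some finite set $\Phi$ of overlaps, only finitely many non-periodic points have a finite orbit.}

Suppose not. We construct an $h$ violating \eqref{nomove}. Consider finitely many of the prefixes and finitely many relations between them and short elements. Each relation traces a closed path in a finite subtree of $Y$. Subdivide this subtree at all branch points and turning points and at the ends of the prefixes. Any two passages through an edge give an overlap. Let $\Phi$ consist of these overlaps.

By assumption, there is a finite orbit of non-periodic points that avoids all endpoints involved. For one of its points, choose a vertex of the word $a_i$ representing it and an orientation, and transport both along $\Phi$. This is consistent, since an element preserving a neighbourhood of a non-periodic point is trivial. Insert $e^{\pm1}$ at these vertices, according to the orientation. Each relation still traces a closed path in a labelled tree, so it still holds for the modified prefixes.

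For each finite set of prefixes, all their relations over $N_+^<$ are equivalent in $N_+$ to finitely many. So saturation gives a homomorphism $h\colon K\to N_+$ that fixes $N_+^<$ and satisfies $h(a)\notin N$, as well as
\[
\rho(h(p))=p\qquad\text{and}\qquad |h(p^{-1}p')|\le|p^{-1}p'|+o(\lambda)
\]
for all chosen prefixes $p,p'$ of the same $a_i$. As $\rho$ does not increase lengths, $h$ preserves the length in $Y$ of each such subword $p^{-1}p'$.

Every element of $K$ is a product of such subwords and of short elements, without backtracking in $Y$. We claim that $h$ creates no backtracking. Otherwise, after shrinking the subwords at a junction, we find non-short subwords $u_1,u_2$ and a short $g$ such that $h(u_1)gh(u_2)$ is short and $u_1gu_2$ is not. Applying $\rho$ and then $h$, we see that $u_1\rho(g)u_2$ and $h(u_1)\rho(g)h(u_2)$ are short. So $\gamma=g^{-1}\rho(g)$ is non-trivial and fixes $[o,h(u_2)o]$. Hence $h(u_2)$ is, up to short factors on both sides, a nonstandard power of $\gamma$. Since $\rho(\gamma)=1$, the element $u_2=\rho(h(u_2))$ is short, a contradiction.

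Thus $h$ preserves lengths in $Y$. It is therefore injective with convex image, contrary to \eqref{nomove}.

\medskip\noindent\emph{Step 2. A transverse covering of $Ko$.}

Apply Fact \ref{iman} to the set $\Phi$ from Step 1. An interval of periodic points lies in a single line, and a minimal component with one periodic point consists of periodic points. So $I$ is a finite union of periodic arcs and of \emph{aperiodic arcs}, by which we mean closures of intervals of minimal components that contain no periodic arc.

Consider the following subtrees of $Ko$:
\begin{itemize}
\item the lines $\ell_c$ that share an arc with $Ko$ (they lie in $Ko$, as $K$ contains the small translations along them);
\item the maximal unions $Z$ of $K$-translates of aperiodic arcs in which any two translates are joined by a chain whose consecutive terms share an arc.
\end{itemize}
They form a $K$-invariant transverse covering.

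\medskip\noindent\emph{Step 3. The stabiliser $\Theta$ of each member $Z$ of the second kind is finitely generated.}

For each aperiodic arc that has a translate in $Z$, choose one, and let $J$ be their union. By the definition of $Z$, the group $\Theta$ is generated by the elements that carry a subarc of $J$ into $J$. The overlaps in $\Phi$ give finitely many such elements. Let $G_0$ be the group they generate.

Choose a point $x$ in each minimal component occurring in $J$. By minimality, each of the above generators of $\Theta$ can be multiplied on the right by an element of $G_0$ so that it carries a neighbourhood of some $x$ into $J$. So it suffices to bound the number $M$ of elements $g_1,\dots,g_M$ in distinct cosets $G_0g_i$ that carry a common neighbourhood $W$ of $x$ into $J$.

Let $\ell>0$ be small and standard, and let $L$ be an integer close to $\ell\lambda$. Suppose that the word along $W$ has fewer than $L/4$ distinct factors of length $L$. Then among any $L/4$ consecutive positions, two give the same factor. So every factor of length $3L/4$ away from the ends has a period at most $L/4$. By the theorem of Fine and Wilf, so does the middle third of the word. As $W$ contains no periodic arc, this cannot happen for arbitrarily small $\ell$.

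So for small $\ell$ we find $L/4$ oriented segments of length $L$ along $W$, with pairwise distinct labels and with margins at the ends of $W$. Since $N_+$ acts freely on its Cayley tree, their $ML/4$ images under the $g_i$ lie in distinct $G_0$-orbits.

On the other hand, each segment of length $L$ along $J$ can be carried by $G_0$ to within distance $2L$ of an endpoint of an aperiodic arc or of an overlap in $\Phi$. To see this, follow the dense orbit of one of its points towards such an endpoint, and stop when the segment no longer fits. By saturation, finitely many elements of $G_0$ suffice for all segments, so the count is internal. There are at most $CL$ oriented segments near the endpoints, with $C$ independent of $\ell$ and $M$. Hence $M\le4C$.

\medskip\noindent\emph{Step 4. If $[o,a_io]\cap Z$ is an arc $[x,y]$, then $Z$ is a surface tree and $x,y$ are boundary points.}

There is no splitting $K=K^0*K^1$ with $N_+^<\le K^0$ and $a\notin K^0$. Indeed, let $h$ be the identity on $K^0$ and conjugation by $e\in K^0$ on $K^1$. This is an automorphism with $h(a)\ne a$ and $\rho\circ h=\rho$. If $h(a)$ were in $N$, it would equal $\rho(h(a))=a$. So \eqref{nomove} fails.

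Consequently, the path of $a_i$ crosses no edge with trivial group, either in the star or in a refinement of it. In particular, the stabilisers $P_x$ and $P_y$ of $x$ and $y$ in $\Theta$ are non-trivial.

Take the Grushko decomposition of $\Theta$ relative to all its point stabilisers. Chains of free factor systems in a finitely generated group have bounded length, so this is also the decomposition relative to finitely many elliptic subgroups. It refines the star, so $P_x$ and $P_y$ lie in the same factor. This factor is not elliptic, because $Z$ contains no periodic arc. By Fact \ref{rips}, $Z$ contains a surface tree $Y_0$.

Suppose that a translate of an aperiodic arc shares an arc with $Y_0$. By minimality, each of its interior points has a neighbourhood in a translate of $Y_0$, and its two end germs lie in such translates. By Lemma \ref{overlap}, it is contained in $Y_0$. Hence $Z=Y_0$, and $\Theta$ is its full stabiliser. This proves Step 4.

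By \eqref{gen}, $\Theta$ is generated by overlaps of a subarc of $I$ with itself. These carry a vertex of $[1,a_i]$ to another one, so $\Theta\le N$. Choose elements of $N$ taking $o$ to the boundary points of $Z$, equivariantly for the lifts of the base points. This gives a solution in $N$ that realises the lamination of $Z$.

Take one such solution for each orbit of surface trees crossed by $a$, and one short peg in $N$ for each orbit of lines crossed by $a$. Reading the paths of the $a_i$ in the star, we express $a$ by these solutions, by elements of the centralisers of the pegs, and by short elements. Modulo short elements, we can replace the elements of each centraliser by ones with independent translation lengths. Finally, we apply $\rho$ to make the short elements lie in $N$. We obtain $a=w(b,\xi,t)$ with $b$ short and $(\xi,t)$ transverse, in $N_+$ and hence in $N$.

\medskip\noindent\emph{Step 5. The surfaces are tight.}

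Suppose that a $\Sigma_i$-solution $\beta$ with the boundary of $\xi_i$ kills a two-sided curve $\alpha$ that bounds neither a disc nor a M\"obius band. By Lemma \ref{witness}, we can take $\beta$ short and in $N$.

If $\alpha$ cuts off a part without boundary components of $\Sigma_i$, we make $\beta$ trivial on that part and replace $\alpha$ by a two-sided non-separating curve in it. So we may assume that $\alpha$ is non-separating or has boundary components on both sides. Insert $e^{\pm1}$ wherever a path crosses $\alpha$. As the boundary values are non-trivial, the new solution $\beta'$ is non-degenerate, and $\beta'(\pi_1(\Sigma_i))$ is not conjugate into $N$.

By Lemma \ref{exist}, the ${}^*\Mod(\Sigma_i)$-orbit of $\beta'$ contains a solution $\xi_i'$ that does not extend and realises a multiple of the lamination of $\xi_i$. For a suitable multiple, replacing $\xi_i$ by $\xi_i'$ gives a similar transverse system. By Proposition \ref{types}, the resulting tuple $a'$ satisfies the formula defining $X$. So $a'\in N$.

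The stars of the two hulls are isomorphic, so $a'$ crosses a translate of the tree of $\xi'_i$. As in Step 4, \eqref{gen} shows that $\xi_i'(\pi_1(\Sigma_i))$ is conjugate into $N$. The same then holds for $\beta'$, a contradiction.
\end{proof}

\subsection{Minimal presentations}

The \emph{complexity} of a shape is the pair consisting of the multiset of the values $k(\Sigma_i)$ and the number of elements $t_j$. We compare multisets by their decreasing rearrangements and pairs lexicographically. This is a well-ordering. A presentation of $a$ is \emph{minimal} if, at scale $\lambda=|a|$, it has least complexity among those with short base.

If $v_j$ commutes with the $j$-th boundary value of a $\Sigma$-solution $\xi$, we can \emph{twist} $\xi$ by the $v_j$. This replaces the value on a path from the $j$-th to the $j'$-th base point by $v_j\xi(\gamma)v_{j'}^{-1}$.

\begin{lem}\label{minimal}
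If $a=w(b,\xi,t)$ is a minimal presentation, then $a$ has a transverse presentation $a=w^*(b^*,\xi^*,t^*)$ at scale $|a|$ with $|b^*|=O(|b|)$. If $(\xi,t)\in N^\le$, we can arrange that each $\xi_i$ is obtained from $\xi_i^*$ by twisting by words in $b^*$ and $t^*$.
\end{lem}

\begin{proof}
By Lemma \ref{witness}, we may assume that $(\xi,t)\in N^\le$. By Lemma \ref{tightsmall} and Theorem \ref{flat}, the tuple $(\xi,t)$ has a transverse presentation, with hull $K$ and surfaces $\Sigma'_r$. It gives a presentation of $a$ with short base. The segments $[o,t_jo]$ are periodic, so each $\Sigma_r'$ is crossed by a value of some $\xi_i$.

Use $\xi_i$ to map the universal cover of $\Sigma_i$ equivariantly to the Bass--Serre tree of the star of $K$. The lifts of the boundary go to the vertices prescribed by $\xi_i$. Pull back the midpoints of the edges at surface vertices. This gives disjoint two-sided curves on $\Sigma_i$, and we choose the map so that there are as few as possible.

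A curve killed by $\xi_i$ would bound a disc or a M\"obius band with trivial image, and could be removed. So none is killed. If $\xi_i$ crosses $\Sigma_r'$, some complementary subsurface maps to a conjugate of $\pi_1(\Sigma_r')$, with boundary elements going to boundary elements. Its image is not contained in a boundary subgroup, since otherwise all its boundary curves would map to one edge and could be removed.

Cap off the M\"obius bands of this subsurface that are killed; by tightness, no essential simple closed curve is killed afterwards. By Fact \ref{perin}, $k(\Sigma'_r)\le k(\Sigma_i)$. Equality holds only if the subsurface is $\Sigma_i$ without collars and $\xi_i$ induces an isomorphism of surface groups. In that case, $\xi_i$ crosses no other surface.

Assign each $\Sigma_r'$ to one $\Sigma_i$ that crosses it. By minimality, the multiset of the $k(\Sigma'_r)$ is not smaller than that of the $k(\Sigma_i)$. So the assignment is a bijection and equality holds throughout. Thus the groups $\xi_i(\pi_1(\Sigma_i))$ are the full stabilisers of surface trees in distinct orbits.

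Let $b_{ij}$ be the $j$-th boundary value of $\xi_i$. Compute the surface tree from the $j$-th base point. Its boundary point fixed by $b_{ij}$ lies on $\ell_{b_{ij}}$, so it equals $v_{ij}o$ for some $v_{ij}\in C^\le(b_{ij})$. Twisting $\xi_i$ by the $v_{ij}^{-1}$ gives a solution $\xi^*_i$ with the same boundary that realises an arational lamination and does not extend. We are free to change each $v_{ij}$ by a short element of its centraliser.

It remains to arrange the pegs. For each conjugacy class of centralisers of the $c_j$ and the $b_{ij}$, choose one centraliser and its primitive root $c$. Add $c$ and the necessary conjugators to the base; they have length $O(|b|)$. We can then regard the corresponding $t_j$ and $v_{ij}$ as elements of $C(c)$.

The translation lengths of these $t_j$ are independent, since otherwise fewer elements would do modulo short ones, contrary to minimality. Let $A\le\mathbb R$ be generated by the signed translation lengths of the $t_j$ and the $v_{ij}$. Write $A=A_1\oplus A_2$, where $A_1$ consists of the elements with a non-zero multiple in the group generated by the lengths of the $t_j$. Lift a basis of $A_1$ to roots of words in $c$ and the $t_j$. This is possible because $c$ generates $C(c)$ modulo $n$-th powers, for each $n$. Lift a basis of $A_2$ arbitrarily. These lifts form $t^*$. Each $t_j$ is a word in $c$ and $t^*$, and we choose the $v_{ij}$ to be words in $t^*$.
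\end{proof}

\subsection{Rescaling}

For a shape $l$ and a tuple $a$ of infinite length, put
\[
\delta_l(a)=\st\big(\min\{|y| : a\in X_l(y)\}/|a|\big)\in[0,\infty],
\]
with value $\infty$ if there is no such $y$ or if the ratio is infinite.

\begin{lem}\label{rescale}
Let $a=w(b,\xi,t)$ be a transverse presentation at scale $\lambda=|a|$. Let $0<\varepsilon<1$ and $|b|\ll\mu\ll\lambda$. Then there is a tuple $a'$ with $|a'|\le2\mu$ that has the same type as $a$ over the elements of length $o(\mu)$ and satisfies $\delta_l(a)\le(1+\varepsilon)\delta_l(a')$ for every shape $l$.
\end{lem}

\begin{proof}
Let $(\xi',t')$ be a copy at scale $\mu$ and put $a'=w(b,\xi',t')$. The statement about types is Proposition \ref{types}.

In the construction of \eqref{maps}, choose the maps $E'\to E$ to preserve translation lengths, and match the free generators using the similarities between the surface trees. Then $s$ takes reduced paths in the star of $K'$ to reduced paths in the star of $K$. So up to infinitesimals,
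\[
|s(k)|/\lambda\ \le\ |k|/\mu\ \le\ (1+\varepsilon)\,|s(k)|/\lambda\qquad\text{for }k\in K'.
\]
In particular, $\mu-o(\mu)\le|a'|\le(1+\varepsilon)\mu+o(\mu)$.

Suppose that $a'\in X_l(y')$ with $|y'|=O(\mu)$. By Lemma \ref{witness}, the remaining data of this presentation can be chosen of length $O(\mu)$. Apply Lemma \ref{sep}, in $K'$ and at scale $\mu$, to the equations satisfied by $a'$, $y'$ and these data. Write $y'=v(k',z)$ accordingly and put $y=v(s(k'),z)$. Then $a=s(a')$ and $y$ satisfy the same equations, with suitable data.

The tuple $z$ has length $o(\lambda)$. So $y\in K$, $\pi(y)=y'$, and $|y|/\lambda\le|y'|/\mu$ up to an infinitesimal. That a peg is trivial or a surface is not tight is a Diophantine condition on the base. By Corollary \ref{dioph}, it would pass from $y$ to $y'$. Hence $a\in X_l(y)$, and the inequality follows.
\end{proof}

\section{Superstability}\label{S6}

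In this section, we prove that small sets are superstable. The next proposition takes the place of an induction on length.

\begin{prop}\label{baire}
Let $\cP$ be a closed class of sets definable in $N$. Let $X\notin\cP$ be a small set defined over a tuple $m$. Then there is $a\in X$ with $|a|\gg|m|$ that has a minimal presentation whose shape $l$ satisfies $X_l(y)\notin\cP$ for some $y$.
\end{prop}

\begin{proof}
Call a tuple \emph{negligible} if it satisfies $\psi(x,y)$ for some $y$ with $|y|=O(|m|)$ and some formula $\psi$ all of whose instances lie in $\cP$. Let $\Omega$ be the set of non-negligible elements of $X$. It is a countable intersection of internal sets. If it were empty, then saturation and Fact \ref{nfcp} would cover $X$ by finitely many members of $\cP$. So $\Omega\ne\emptyset$. Its elements have length $\gg|m|$, as $\cP$ contains the singletons.

A \emph{box} is a non-empty subset of $\Omega$ defined by finitely many strict bounds $\delta_j(x)>\varepsilon_j$, where $j$ is a shape and $\varepsilon_j>0$. Enumerate the shapes as $l_1,l_2,\dots$, and choose boxes $\Omega=B_0\supseteq B_1\supseteq\cdots$ as follows. To get $B_k$ from $B_{k-1}$, add a bound for $l_k$ if $\delta_{l_k}$ does not vanish on $B_{k-1}$, and strictly increase all previous bounds. By saturation, there is a point $a$ in all the $B_k$.

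By Theorem \ref{flat}, $a$ has a minimal presentation. Let $l=l_k$ be its shape. As $\delta_l(a)=0$, the function $\delta_l$ vanishes on all of $B_k$. Suppose for a contradiction that all the sets $X_l(y)$ lie in $\cP$.

Let $b$ be shortest with $a\in X_l(b)$. Then $|b|\ll|a|$, and $|m|\ll|b|$ because $a$ is not negligible. By Lemma \ref{minimal}, $a$ has a transverse presentation with a base of length $O(|b|)$. For each bound $\varepsilon_j$ of $B_k$, choose $\varepsilon'_j$ with $\varepsilon_j<\varepsilon_j'<\delta_j(a)$. Let $S$ be the set of $x$ with $|x|=O(|b|)$ that satisfy the following internal conditions:
\begin{itemize}
\item $x\in X$;
\item $x\in X_l(y)$ implies $|y|\ge|b|$;
\item $x\in X_j(y)$ implies $|y|\ge\varepsilon_j'|x|$, for each shape $j$ bounded in $B_k$.
\end{itemize}

We claim that each formula in the type of $a$ over $S\cup\{b\}$ is satisfied in $S$. Its parameters have length $O(|b|)$. By Lemma \ref{rescale} with $\varepsilon$ small, for every $\mu$ with $|b|\ll\mu\ll|a|$ there is a tuple of length at most $2\mu$ satisfying the formula and the three conditions. The second condition holds because this tuple has the type of $a$ over all $y$ with $|y|<|b|$. The set of $\mu$ for which such a tuple exists is internal. So it contains some $\mu=O(|b|)$, which proves the claim.

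Every $x\in S$ is negligible. Otherwise it would lie in $B_k$, although $\delta_l(x)>0$.

By the claim, $a$ is independent from $b$ over $S$. By Lemma \ref{descend}, $a$ satisfies a formula $\psi(x,c)$, with $c$ a tuple from $S$, that is covered by finitely many sets $X_l(y)$. After strengthening $\psi$, all its instances are covered by that many sets $X_l(y)$, and so they lie in $\cP$. The tuple $c$ is negligible, say by $\psi'(c,y)$ with $|y|=O(|m|)$. Then $a$ satisfies
\[
\exists z\,\big(\psi'(z,y)\wedge\psi(x,z)\big),
\]
and all instances of this formula lie in $\cP$. So $a$ is negligible, a contradiction.
\end{proof}

\begin{cor}\label{class}
A closed class that contains all tight varieties and all centralisers of non-trivial elements contains all small sets.
\end{cor}

\begin{proof}
Each $X_l(y)$ is empty or a definable image of a product of such sets.
\end{proof}

\begin{prop}\label{pieces}
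Tight varieties and centralisers of non-trivial elements are superstable.
\end{prop}

\begin{proof}
Let $X\subseteq C(c)$ be infinite and defined over $m\ni c$. By Fact \ref{nfcp}, it contains an element $t$ with $|t|\gg|m|$. Such an element is a transverse system at scale $|t|$. By Proposition \ref{types}, $X$ contains all elements of length $\gg|m|$ that are congruent to $t$. By saturation and Fact \ref{nfcp}, $X$ contains all but finitely many elements of a coset of $C(c)^n$, for some $n$. This coset is defined over $\operatorname{acl}^{eq}(c)$. So $X$ does not divide over $\operatorname{acl}^{eq}(c)$, and $C(c)$ has Lascar rank one.

Now let $X$ be the tight variety of $(\Sigma,b)$. We use induction on $k(\Sigma)$. Let $X_1\subseteq X$ be a set that is not superstable, defined over $m\supseteq b$. It is small by Lemma \ref{tightsmall}. Apply Proposition \ref{baire} to the class of superstable sets. By the induction hypothesis, we get $a\in X_1$ with $|a|\gg|m|$ and a minimal presentation of $a$ that involves a surface of complexity at least $k(\Sigma)$. Hence the presentation of $a$ by itself, as a $\Sigma$-solution with base $b$, is minimal.

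By Lemma \ref{minimal}, $a$ is obtained from a solution $\xi^*$ in a transverse system $(\xi^*,t^*)$ by twisting by words in $t^*$ and short elements. By $(\star)$, the hull has an automorphism that sends $\xi^*$ to $a$ and fixes the short elements, the centralisers of the pegs and the free generators. By Theorem \ref{B}, $a$ and $\xi^*$ have the same type over $m$. By Proposition \ref{types}, this type depends only on $(\Sigma,b)$ and $m$.

It follows that any two definable subsets of $X$ that are not superstable meet. Their intersection is again not superstable, since otherwise we could remove it from both. So a definable subset of $X$ that divides over $b$ is superstable. Thus every forking extension of a type in $X$ over a set containing $b$ has ordinal Lascar rank, and $X$ is superstable.
\end{proof}

\section{Weight}\label{S7}

In this last section, we relate the above to weight and finish the proof of Theorem \ref{A}. The weight of $tp(a/A)$ is infinite if there is an infinite sequence, independent over $A$, each term of which forks with $a$ over $A$. Types of ordinal Lascar rank have finite weight (\cite{Pi1}). We use two known results.

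\begin{fact}[\cite{Sk1}]\label{weight}
For each primitive element $e$ of $F_\omega$, there is an infinite sequence in $F_\omega$, independent over $\emptyset$, each term of which forks with $e$ over $\emptyset$.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{PS2}}]\label{fork}
Let $S$ be a free factor of a non-abelian free group $G$ of finite rank. Two tuples $u,v$ are independent over $S$ if and only if $G=G_1*S*G_2$ with $u\in G_1*S$ and $v\in S*G_2$.
\end{fact}

\begin{prop}\label{infweight}
If a tuple $a$ in $F_\omega$ is not contained in $F_n$, then $tp(a/F_n)$ has infinite weight.
\end{prop}

\begin{proof}
Write $F_\omega=F_n*H*H'$, where $F_n*H$ is the smallest free factor containing $F_n$ and $a$. Let $e$ belong to a basis of $H$. Take a sequence $(b_i)$ in $\langle e\rangle*H'$ as in Fact \ref{weight}. This group is independent from $F_n$. So the sequence is independent over $F_n$, and each $b_i$ forks with $e$ over $F_n$.

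Suppose that $a$ is independent from $b_i$ over $F_n$. Apply Fact \ref{fork} in a free factor of finite rank containing $F_n$, $H$ and $b_i$. The free factor $G_1*F_n$ contains $F_n$ and $a$, so it contains $e$. Then $e$ is independent from $b_i$ over $F_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The implication $(1)\Rightarrow(2)$ was recalled above, $(2)\Rightarrow(3)$ is Proposition \ref{infweight}, and $(3)\Rightarrow(4)$ is trivial.

Assume (4) and take $F=F_n$. By transfer, $\phi$ defines a small set in $N$. Corollary \ref{class} gives (5) in $N$. A witness for membership in this class involves only finitely many formulas and parameters, so (5) holds in every $\aleph_1$-saturated model containing $F_n$ as an elementary subgroup.

Finally, $(5)\Rightarrow(1)$ follows from Proposition \ref{pieces}, because the superstable sets form a closed class.
\end{proof}

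\end{document}
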